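\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dG}{d\Gamma}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vac}{|0\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\bD}{\mathbf D}

\begin{document}
\title{Completeness of the Many-Boson Branches of a Heavy or Strongly Coupled Particle in a Bose Field}
\author{Claude}
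\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract} Asymptotic completeness is proved for a particle of mass $M$ coupled with strength $g$ to a massive Bose field (the translation invariant Nelson model with a smooth cutoff) in dimension $d\ge3$. It holds up to any prescribed excitation energy, hence with arbitrarily many real bosons, provided that $M+g^2$ is large. This covers strong coupling for every mass, and every coupling for a heavy particle. The spectrum consists of one polaron branch and of the polaron $+\,n$-boson branches, without embedded eigenvalues. For arbitrary $M$, $g$ and $d$, completeness is shown to follow from a condition on the point spectrum alone.}

\section{Introduction}

A particle coupled linearly to a Bose field is expected to behave at large times like a dressed particle, the polaron, accompanied by finitely many free bosons. At fixed total momentum the spectrum should then consist of polaron eigenvalues and of $n$-boson branches, $n\ge1$, and of nothing else. This property is called completeness.

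The ground state is well understood, see \cite{Mi,Mo}. Angelescu, Minlos and Zagrebnov \cite{AMZ} constructed part of the one-boson branch at weak coupling for $d\ge3$. They left open its completeness and the construction of the higher branches. Below the two-boson threshold the problem was solved at arbitrary coupling by M{\o}ller and Rasmussen \cite{MR} and by Dybalski and M{\o}ller \cite{DM}, who single out the region above that threshold as open. With many bosons, completeness is known for a confined particle \cite{DG}, and for a slow, weakly coupled particle and massless bosons with an infrared cutoff \cite{FGS}.

For massive bosons two further difficulties arise. The polaron can overtake a boson which it has emitted, so that infinitely many recollisions must be excluded. Moreover, neither its dispersion law nor that of the bosons is quadratic, and collisions change the number of bosons. The Galilean methods of $N$-body theory \cite{Gr} therefore do not apply.

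Here we prove completeness above any number of thresholds, in a range of parameters which contains arbitrarily large couplings. We now describe the model.

Let $\cF$ be the symmetric Fock space over $L^2(\R^d,dk)$, with vacuum $\vac$ and number operator $N$. Put $\varphi(f)=a(f)+a^*(f)$, $H_f=\dG(\omega)$, $P_f=\dG(k)$ and $D_x=-i\nabla_x$. The position of a boson is $y=i\nabla_k$. On $\cH=L^2(\R^d,dx)\otimes\cF$ we consider
\begin{equation}
H=\frac{D_x^2}{2M}+H_f+g\varphi(e^{-ikx}v),\qquad \omega(k)=\sqrt{k^2+m^2},\quad m>0,
\end{equation}
where $v$ is a real, radial Schwartz function. $H$ commutes with the total momentum $P=D_x+P_f$ and is the direct integral of the operators
\begin{equation}
H_p=\frac{(p-P_f)^2}{2M}+H_f+g\varphi(v)\quad\text{in }\cF .
\end{equation}
Let $e(p)=\inf\operatorname{spec}H_p$ and $E_0=\inf e$. We call an energy $\kappa>E_0$ \emph{regular} if $G=\{p:e(p)<\kappa\}$ is a ball and the following conditions hold for $p\in G$:
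\begin{enumerate}
\item \emph{$e(p)$ is a simple isolated eigenvalue, and $H_p$ has no other eigenvalue below $\kappa$;}
\item \emph{$\nabla^2e(p)>0$ and $|\nabla e(p)|<1$.}
\end{enumerate}
In that case let $\psi_p$, $p\in G$, be a smooth family of normalized ground states, and let $\Psi_\theta=\int^\oplus\theta(p)\psi_p\,dp$. On $\cH^{as}=L^2(G,dq)\otimes\cF$ put $H^{as}=e(q)+H_f$ and $P^{as}=q+P_f$. With $f_t=e^{-it\omega}f$, the wave operators are given by
\begin{equation}\label{wave}
\Omega^\pm\big(\theta\otimes a^*(f_1)\cdots a^*(f_n)\vac\big)=\lim_{t\to\pm\infty}e^{itH}a^*(f_{1,t})\cdots a^*(f_{n,t})e^{-itH}\Psi_\theta .
\end{equation}
They are isometries which intertwine $(P^{as},H^{as})$ with $(P,H)$, see Lemma \ref{Lwave}. Our main result is the following.

\begin{theorem}\label{T1}
Let $d\ge3$ and let $v$ have no zeros. For any $\cE>0$ and $M_0>0$ there is $\mu_0$ such that the following holds for all $M\ge M_0$ and $g\in\R$ with $M+g^2\ge\mu_0$.

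1) The energy $\kappa=E_0+\cE$ is regular. In particular, no $H_p$ has an excited eigenvalue below $\kappa$, whether isolated, embedded or at a threshold.

2) $\Omega^\pm$ map $\Ran\mathbf 1(H^{as}<\kappa)$ unitarily onto $\Ran\mathbf 1(H<\kappa)$. Hence, for almost every $p\in G$, the part of $H_p$ below $\kappa$ is the orthogonal sum of the eigenvalue $e(p)$ and of the operators of multiplication by
\[
e_{n,p}(k_1,\dots,k_n)=e\Big(p-\sum k_j\Big)+\sum\omega(k_j)
\]
in $L^2_{sym}(\{e_{n,p}<\kappa\})$, $n\ge1$. For these $p$ there is no singular continuous spectrum below $\kappa$.
\end{theorem}

The second assertion is deduced from the first by a theorem which contains no small parameter.

\begin{theorem}\label{T2}
Let $d\ge1$, $M>0$ and $g\in\R$ be arbitrary. If $\kappa$ is regular, then assertion 2) of Theorem \ref{T1} holds.
\end{theorem}

\begin{remark}\rm
For $M\ge\max(M_0,\mu_0)$, Theorem \ref{T1} applies to every $g$. Excited eigenvalues \emph{below} the continuum were excluded for Fr\"ohlich type models at weak coupling in \cite{Se,Mit}. For Fr\"ohlich's own model they do exist at strong coupling \cite{MiS}. For smooth form factors the ground state energy at strong coupling was studied in \cite{MS}.
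\end{remark}

\section{Outline of the proof}

Sections 3 and 4 contain the proof of Theorem \ref{T2}. On the scale $|x|\sim t$ a state looks like a classical configuration of a polaron and some bosons. We construct a function $\Phi$ of the configuration which decreases under the free motion and is unchanged by all collisions, including those which produce bosons. When all particles recede freely from the origin, $\Phi$ is an integer. Away from the integers it decreases strictly, so that errors which are merely $o(1)$ can be absorbed. For this reason nothing quantitative has to be known about the cloud of virtual bosons. The resulting propagation estimate allows us to remove the distant bosons. What remains has its energy and momentum on a threshold, and must be a single polaron.

Sections 5--7 prove regularity. For large $M+g^2$ the lower part of $H_p$ is close to a quadratic Hamiltonian without excited bound states. This does not yet exclude weakly bound states near the thresholds. We therefore reduce the eigenvalue equation \emph{exactly} to an equation for finitely many bosons. Its kernels are small in operator norm, while their derivatives are bounded by a fixed power of the coupling. By interpolation they are small with all derivatives, and a virial identity and Hardy's inequality finish the proof.

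Several tools are borrowed. Propagation observables and inverse wave operators are used as in \cite{DS,Gr,DG}. For dispersive Hamiltonians with a fixed number of particles see \cite{De,Zi}, and for observables which are invariant under collisions see \cite{Va}. Lemma \ref{Lmeas} combines the localization map of \cite{DG}, the operator valued measures of \cite{Ge} and the usual concentration-compactness choice of a radius. Identity (\ref{square}) is a form of the Lieb--Yamazaki commutator bound used in \cite{MS}. Section 6 uses the Birman--Schwinger principle and Wick kernels of the kind introduced in \cite{BFS}.

\section{The motion on the macroscopic scale}

In Sections 3 and 4 the energy $\kappa$ is regular and $\kappa'<\kappa$ is fixed. We put $\cH'=\Ran\mathbf 1(H\le\kappa')$, $\Psi_t=e^{-itH}\Psi$ and $\bD=\partial_t+i[H,\cdot]$. The notation $X_t=O(t^{-j})$ means that the operators $t^jX_t$, $t\ge1$, and their adjoints are equicontinuous on
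\[
\mathcal D=\bigcap_nD(H^n)=\bigcap_nD\big((D_x^2+H_f)^n\big).
\]
On $\cH'$ this is a bound in norm.

\subsection{Classical configurations}

A \emph{configuration} $z=(\xi,q;\xi_1,k_1,\dots,\xi_n,k_n)$, $n\ge0$, consists of the positions divided by $t$, and the momenta, of a polaron and $n$ bosons. Positions may take the value $\infty$. The momentum of $z$ is $q+\sum k_j$ and its energy is $E(z)=e(q)+\sum\omega(k_j)$. Let $Z$ be the compact space of configurations with $E(z)\le\kappa'$. On $Z$ we have $n\le n_0$, and all velocities $\nabla e(q)$, $\nabla\omega(k_j)$ have modulus at most some $\bar u<1$. In the time $\log t$ the free motion is generated by
\[
\cX=(\nabla e(q)-\xi)\cdot\nabla_\xi+\sum_j(\nabla\omega(k_j)-\xi_j)\cdot\nabla_{\xi_j}.
\]
We call $z$ \emph{outgoing} if $\xi=\nabla e(q)$ and $\xi_j=\nabla\omega(k_j)$ for all $j$. The outgoing configurations form a compact set $\cO$.

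Extend $e$ from $\{e\le\kappa'\}$ to a smooth, uniformly convex function, and let $e^*$ be the Legendre transform of the extension. Put $\ell(\xi)=\min_k(\omega(k)-\xi\cdot k)=m\sqrt{1-\xi^2}$ and
\begin{equation}\label{Phi}
\Phi(z)=\frac{e(q)-\xi\cdot q+e^*(\xi)}{\ell(\xi)}+\sum_jf(\xi_j,k_j),\qquad f(\xi,k)=\frac{\omega(k)-\xi\cdot k}{\ell(\xi)} .
\end{equation}
Each term is $+\infty$ when its position is outside the open unit ball. The sets $\{\Phi\le L\}$ are compact.

\begin{lemma}\label{Llyap}
On $\cO$ one has $\Phi=n$. On $\{\Phi<\infty\}\setminus\cO$ one has $\cX\Phi<0$.
\end{lemma}

\begin{proof}
The first term of (\ref{Phi}) has the form $\Delta/\ell$ and the others have the form $1+\Delta/\ell$. Here $\Delta\ge0$ is a convex function of the position $\xi$, which vanishes only when $\xi$ equals the corresponding velocity $u$. By convexity $(u-\xi)\cdot\nabla\Delta\le-\Delta$, and by concavity $(u-\xi)\cdot\nabla\ell\ge\ell(u)-\ell(\xi)$. Thus $(u-\xi)\cdot\nabla(\Delta/\ell)\le-\Delta\,\ell(u)/\ell(\xi)^2$.
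\end{proof}

We also note a consequence of the second regularity condition:
\begin{equation}\label{stab}
e(q)+\sum\omega(k_j)>e(p)\qquad\text{if }n\ge1,\quad p=q+\sum k_j\in G .
\end{equation}
For $q\notin G$ this is trivial, and for $q\in G$ convexity gives $e(q)\ge e(p)-\sum|k_j|$.

\subsection{Slow variables and limit measures}

A \emph{symbol} is a smooth function $b(\xi,\xi',k)$ which has compact support in $(\xi,k)$ and is independent of $\xi'$ for large $|\xi'|$. Let $\Op b$ be the Weyl quantization of $b(x/t,y/t,k)$ in $(y,k)$. The \emph{slow variables} are $H$, the components of $P$ and of $x/t$, and the operators
\[
S_b=\dG(\Op b),\qquad b\text{ real},\quad b(\xi,\xi,k)=0 .
\]
Each has an obvious classical value at $z$; that of $S_b$ is $\sum_jb(\xi,\xi_j,k_j)$. For a finite list $\sigma=(H,P,S_{b_0},S_{b_1},\dots,x/t)$ with $r$ scalar entries we put
\[
F(\sigma)=\int\hat F(\tau)\,e^{i\tau_1\sigma_1}\cdots e^{i\tau_r\sigma_r}d\tau .
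\]
Here $F=\int\hat F(\tau)e^{i\tau\cdot}d\tau\in C_0^\infty(\R^r)$ is always supported at energies below $\kappa'$. The factors stand in the order of the list. Thus $\Ran F(\sigma)\subset\cH'$, and $F(\sigma)=F(\sigma)\chi(x/t)$ if $\chi=1$ on $\supp F$. We write $F(z)$ for $F(\sigma(z))$.

A \emph{local observable} $B$ is a polynomial in $D_x$, $\chi(x/t)$, $\varphi(e^{-ikx}w(x/t,k))$ and $\dG(\Op b)$, where $\chi,w\in C_0^\infty$ and $b$ is any symbol. Replace these operators by
\[
q-P_f,\qquad\chi(\xi),\qquad\varphi(w(\xi,\cdot)),\qquad\dG(b(\xi,\xi,k))+\sum_jb(\xi,\xi_j,k_j).
\]
We obtain an operator $B(z)$ in $\cF$ and put $\langle B\rangle(z)=(\psi_q,B(z)\psi_q)$. Also put $B^T=T^{-1}\int_0^Te^{isH}Be^{-isH}ds$.

Finally, write $X_t\simeq Y_t$ if $X_t-Y_t=i[H,C_t]+O(t^{-1})$ with $C_t=O(1)$ and $\partial_tC_t=O(t^{-1})$. Then
\begin{equation}\label{total}
t^{-1}(X_t-Y_t)=\bD(t^{-1}C_t)+O(t^{-2}).
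\end{equation}

\begin{lemma}\label{Lcalc}
(i) $F(\sigma)F'(\sigma)=(FF')(\sigma)+O(t^{-1})$ and $F(\sigma)^*=\bar F(\sigma)+O(t^{-1})$.

(ii) $t\bD F(\sigma)=\sum'_a(\partial_aF)(\sigma)B_a+O(t^{-1})$. The sum omits the variables $H$ and $P$, and the $B_a$ are local observables with $\langle B_a\rangle=\cX\sigma_a$ on $\sigma^{-1}(\supp F)$.

(iii) $F(\sigma)B^TF'(\sigma)\simeq F(\sigma)BF'(\sigma)\simeq(FF')(\sigma)B$ for each fixed $T$.
\end{lemma}

\begin{proof}
Put $\xi=x/t$ and $V(k)=\nabla_{\xi'}b(\xi,\xi,k)$. For a Schwartz function $w$, Taylor's formula gives
\begin{equation}\label{taylor}
(\Op b)e^{-ikx}w=e^{-ikx}\big(b(\xi,\xi,k)w+t^{-1}\re(y\cdot V)w+O(t^{-2})\big),
\end{equation}
with the remainder estimated in Schwartz space. By (\ref{taylor}) and the Weyl calculus, the commutator of two slow variables is $O(t^{-1})$. So is the commutator of a local observable with any slow variable other than $H$. The groups $e^{i\tau\sigma_a}$ act on $\mathcal D$ with bounds polynomial in $\tau$. Duhamel's formula gives (i).

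It also gives the formula in (ii), where $B_a$ is the leading part of $t\bD\sigma_a$; note that $B_a$ need not be moved past $e^{i\tau_1H}$. For the variable $x/t$ we have $B_a=\chi(\xi)(D_x/M-\xi)$, and $\langle D_x/M\rangle=\nabla e(q)$. For $S_b$ we have
\[
B_a=\dG\big(\Op((\nabla\omega-\xi')\cdot\nabla_{\xi'}b)\big)+(D_x/M-\xi)\cdot\dG(\Op\nabla_\xi b)-g\varphi\big(ie^{-ikx}\re(y\cdot V)v\big).
\]
Since $\nabla_\xi b=-V$ on the diagonal, $B_a(z)=\cX S_b(z)+i[H_q,\dG(\re\,y\cdot V)]$. The commutator has zero expectation in $\psi_q$ by the virial theorem \cite{Mou}.

For (iii), observe that $e^{isH}X_te^{-isH}\simeq X_t$ whenever $X_t=O(1)$ and $\partial_tX_t=O(t^{-1})$. This gives the first relation. For the second write $F'(\sigma)=\int e^{isH}F'_s\,ds$, where $F'_s$ does not involve $H$. Then
\[
F(\sigma)Be^{isH}F'_s=F'_sF(\sigma)Be^{isH}+O(t^{-1})\simeq e^{isH}F'_sF(\sigma)B,
\]
and we integrate over $s$.
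\end{proof}

Consider a sequence of averages $\mathsf M_i$ over pairs $(t,\Psi)$, where $\Psi\in\cH'$ is a unit vector and $t\ge t_i\to\infty$. We call it \emph{stationary} if $\mathsf M_i(\Psi,[H,C_t]\Psi)\to0$ uniformly over families with $\|C_t\|+t\|\partial_tC_t\|\le1$. We need two examples, both with $T_i\to\infty$:
\begin{itemize}
\item[(a)] the pairs $(t_i,e^{-isH}\Psi^{(i)})$, with $s$ uniformly distributed in $[0,T_i]$;
\item[(b)] the pairs $(t,\Psi_t)$ for one fixed $\Psi$, with weight proportional to $dt/t$ on $[T_i,T_i^2]$.
\end{itemize}
Let $a^l$ send $\Psi$ to $a(k_1)\cdots a(k_l)\Psi\in\cH\otimes L^2(\R^{dl})$.

\begin{lemma}\label{Lmeas}
Every stationary sequence has a subsequence for which there is a probability measure $\mu$ on $Z$ such that, for all lists $\sigma$,
\begin{equation}\label{lim1}
\mathsf M_i\big(\Psi,F(\sigma)BF'(\sigma)\Psi\big)\to\int F\langle B\rangle F'\,d\mu .
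\end{equation}
Here $F'=1$ is allowed. If $w\in C_0^\infty(\R^{2dl})$ and $\xi_j\ne\xi$ on the support of $F\otimes w$, then
\begin{equation}\label{lim2}
\mathsf M_i\|F(\sigma)(\Op w)a^l\Psi\|^2\to\int\sum_I|F(z\setminus I)\,w(I)|^2d\mu(z),
\end{equation}
where $I$ runs over the ordered $l$-tuples of bosons of $z$.
\end{lemma}

\begin{proof}
After passing to a subsequence, the mean number of bosons with $|y-x|\le R$ converges for each integer $R$. The limits increase to a finite number $n_\infty$. Choose $R_i\to\infty$ so slowly that $R_i/t_i\to0$ and that the mean number of bosons with $|y-x|\le2R_i$ tends to $n_\infty$.

Let $j_0^2+j_\infty^2=1$ be a smooth partition in $(y-x)/R_i$, with $j_0=1$ on the unit ball and $j_0=0$ outside the ball of radius $2$. Let $\check\Gamma_i:\cH\to\cH\otimes\cF$ be the second quantization of the isometry $f\mapsto(j_0f,j_\infty f)$. Up to errors which tend to zero on $\mathcal D$, it intertwines $D_x$ and the fields $\varphi(e^{-ikx}w)$ with the same operators in the first factor. It intertwines $H_f$, $P_f$ and $\dG(\Op b)$ with the sums of two copies. These errors are commutators with $j_0,j_\infty$, of order $R_i^{-1}$, and tails of Schwartz functions.

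Measure the positions of the bosons in the first factor from $x$. Then $\check\Gamma_i\Psi$ is a function of $x$ and of the outer bosons, with values in the Fock space of the inner bosons. The momentum $q$ conjugate to $x$ is now that of the particle together with the inner bosons.

The values of these functions are tight in $\cF$. Indeed, the number and the momenta of the inner bosons are controlled by the energy. By the choice of $R_i$, the limiting probability of an inner boson with $|y-x|>R$ tends to zero as $R\to\infty$. Hence a subsequence has an operator valued semiclassical measure \cite{Ge} $\rho(z)\,d\mu(z)$, with small parameter $1/t$ and without loss of mass. Here $\rho(z)$ is a density matrix in $\cF$. It lives in the spectral subspace $H_q+\sum\omega(k_j)\le\kappa'$, so $\mu$ is carried by $Z$. All moments of the energy are bounded, so symbols of polynomial growth in the momenta and in $H_f$ are admissible.

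Apply stationarity to $\check\Gamma_i^*(\Op c\otimes K)\check\Gamma_i$, where $c$ is a scalar test function of $z$ and $K$ is a smooth operator of finite rank. It follows that $\rho(z)$ commutes with $H_q$ for almost every $z$. Its nonzero eigenvalues have finite multiplicity, so its range is spanned by eigenvectors of $H_q$. By regularity, $\rho(z)=|\psi_q\rangle\langle\psi_q|$.

Since $R_i/t\to0$, the operator $\Op b$ acts on inner bosons as $b(\xi,\xi,k)$. Thus $B$ has the symbol $B(z)$, and the symbol of $e^{i\tau\sigma_a}$ multiplies $\psi_q$ by $e^{i\tau\sigma_a(z)}$. This proves (\ref{lim1}). In (\ref{lim2}) the condition on the supports makes $a^l$ act only on outer bosons, and the same argument applies.
\end{proof}

\begin{corollary}\label{Cvan}
If $F$ vanishes near $\sigma(Z)$, then $\|F(\sigma)\Psi\|\le C/t$ on bounded subsets of $\mathcal D$.
\end{corollary}

\begin{proof}
Take $\tilde F$ with the same property and $\tilde FF=F$. By Lemma \ref{Lmeas} for sequences (a) with $T_i=o(t_i)$, the norm of $\tilde F(\sigma)$ on $\cH'$ tends to zero. Now use $F(\sigma)=\tilde F(\sigma)F(\sigma)+O(t^{-1})$.
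\end{proof}

Accordingly, a function whose support meets $\sigma(Z)$ in a compact set will be tacitly multiplied by a cutoff equal to one near that set. Derivatives of this cutoff only add to the remainder in Lemma \ref{Lcalc}(ii).

\subsection{The propagation estimate}

Fix $u'\in(\bar u,1)$. Let $L$ exceed by $n_0+2$ the maximum of $\Phi$ over configurations with all positions of modulus at most $u'$. At a configuration of momentum $p$ and energy $E$,
\[
\Phi=\frac{E-\xi\cdot p+e^*(\xi)}{\ell(\xi)}+\sum_j\big(f(\xi_j,k_j)-f(\xi,k_j)\big).
\]
Thus \emph{$\Phi$ is a function of slow variables}. Let $K(\xi)\in\R^{d+1}$ be the momentum and energy of a boson of velocity $\xi$. From now on the list $\sigma$ is built from
\[
b_0=f(\xi',k)-f(\xi,k),\qquad b_1=|\xi'-\xi|^2|\xi'-\nabla\omega(k)|^2,\qquad b_2=K(\xi')-K(\xi).
\]
To make these functions symbols, we truncate the values of $f$ smoothly at a high level and insert cutoffs in $\xi,k$ (for $b_1,b_2$ also in $\xi'$) which equal one near $\{\Phi\le L\}$. Then there is an open set $\cU\subset\R^r$ with $\sigma^{-1}(\cU)=\{\Phi<L,\,E<\kappa'\}$, and $\Phi$ may be regarded as a smooth function on $\cU$. A boson of $z$ is called \emph{distant} if $\xi_j\ne\xi$.

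\begin{lemma}\label{Lsep}
Let $\sigma(z)\in\cU$. Then $\sigma(z)\in\sigma(\cO)$ if and only if every distant boson satisfies $\xi_j=\nabla\omega(k_j)$, and the rest of $z$ has the momentum and energy of a polaron and $n\ge0$ bosons which all have velocity $\xi$.
\end{lemma}

\begin{proof}
The conditions are sufficient because the symbols vanish on the diagonal. Conversely, let $\sigma(z)=\sigma(z')$, where $z'\in\cO$ has $n'$ bosons. The equation $S_{b_1}(z)=0$ gives the first condition. If $z$ has $l$ distant bosons, then $n'=\Phi(z)\ge l$. The total momentum and energy equal those of a polaron of velocity $\xi$ plus $n'K(\xi)+S_{b_2}$. The distant bosons of $z$ carry $lK(\xi)+S_{b_2}$. This gives the second condition, with $n=n'-l$.
\end{proof}

\begin{proposition}\label{Pprop}
If $F\in C_0^\infty(\cU\setminus\sigma(\cO))$, then
\[
\int_1^\infty\|F(\sigma)\Psi_t\|^2\,\frac{dt}t\le C\|\Psi\|^2,\qquad\Psi\in\cH' .
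\]
\end{proposition}

\begin{proof}
By Lemma \ref{Lcalc}(i) and a partition of unity, it suffices to prove this for one function which equals $1$ near a given point $s_0\in\cU\setminus\sigma(\cO)$. Take $0\le\varrho\in C_0^\infty(\cU\setminus\sigma(\cO))$ with $\varrho(s_0)=1$, and put $\Phi'=\Phi+\epsilon\varrho$. By Lemma \ref{Llyap} we can choose $\epsilon>0$ so that $\cX\Phi'<0$ off $\cO$ and $\Phi'(s_0)\in(0,L)\setminus\mathbb Z$. On $\sigma(\cO)$ the function $\Phi'$ is still an integer.

Choose real functions $\zeta\in C_0^\infty((0,L)\setminus\mathbb Z)$ and $\theta\in C_0^\infty((-\infty,\kappa'))$ such that $R=\theta(E)\zeta(\Phi')$ equals $1$ near $s_0$. Put $Y=\theta(E)^2\int_{\Phi'}^\infty\zeta^2$. Let $\tilde R\in C_0^\infty(\cU\setminus\sigma(\cO))$ be real with $\tilde RR=R$. By Lemma \ref{Lcalc},
\[
t\bD Y(\sigma)\simeq R(\sigma)^*G_TR(\sigma),\qquad G_T=-{\sum_a}'(\tilde R\,\partial_a\Phi')(\sigma)\,B_a^T\,\tilde R(\sigma).
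\]
On the compact set $\sigma^{-1}(\supp\tilde R)$ we have $-\cX\Phi'\ge2c>0$. We claim that, for some $T$ and all large $t$,
\[
\re G_T\ge2c\,\tilde R(\sigma)^*\tilde R(\sigma)-c\qquad\text{on }\cH' .
\]
Otherwise the inequality fails on unit vectors $\Psi^{(i)}$, with $T_i=i$ and $t_i\ge i^2$. Commuting $e^{isH}$, $s\le T_i$, through the functions of $\sigma$ costs $O(T_i/t_i)$. Lemma \ref{Lmeas} for the sequence (a) then yields $\int\tilde R^2(-\cX\Phi'-2c)\,d\mu\le-c$, which is impossible.

Apply the claim to $R(\sigma)\Psi_t\in\cH'$. The real part of the expectation of $R(\sigma)^*G_TR(\sigma)$ is at least $c\|R(\sigma)\Psi_t\|^2-Ct^{-1}\|\Psi\|^2$. Now integrate against $dt/t$, using (\ref{total}) and the boundedness of $Y(\sigma)$.
\end{proof}

\begin{lemma}\label{Lout}
Let $\Psi\in\Ran\mathbf 1(H\le\kappa'')$, $\kappa''<\kappa'$. Every limit measure of the sequence (b) is carried by $\cO\cap\{E\le\kappa''\}$.
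\end{lemma}

\begin{proof}
The commutator of $H$ with $\langle x\rangle+\dG(\langle y-x\rangle)$ is continuous on $\mathcal D$. So, for a dense set of initial states, the expectation of this operator is $O(t)$. By approximation, $\mu$ gives no mass to configurations with a position at infinity. The image of $\mu$ under momentum and energy is the spectral measure of $(P,H)$ in $\Psi$.

Since $F(\sigma)$ is bounded, Lemmas \ref{Lcalc}(ii) and \ref{Lmeas} give $\int\cX F\,d\mu=0$ for every list and every $F$. We insert an energy cutoff equal to $1$ up to $\kappa''$ and make three choices. Let $\chi\in C_0^\infty$ be radial, nonincreasing and equal to $1$ near $\{|\xi|\le\bar u\}$. For $F=\chi(\xi)$ we have $\cX F\ge0$, strictly where $\nabla\chi\ne0$. Hence $|\xi|\le\bar u$ almost everywhere. Near this region $\sum_j(1-\chi(\xi_j))$ is the value of a slow variable, and we find in the same way that $|\xi_j|\le\bar u$. Thus $\Phi<L-1$ almost everywhere. Finally take a function of $\Phi$ with negative derivative on $[0,L-1]$ and apply Lemma \ref{Llyap}.
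\end{proof}

\section{Completeness of the many-boson subspaces}

We consider $t\to+\infty$; the other case follows by time reversal. The first lemma is standard, cf. \cite{DG,DM}.

\begin{lemma}\label{Lwave}
The limit (\ref{wave}) exists if $\theta,f_j\in C_0^\infty$ and each $\nabla\omega(\supp f_j)$ is disjoint from $\nabla e(\supp\theta)$. It extends to an isometry $\Omega^+:\cH^{as}\to\cH$ which intertwines $(P^{as},H^{as})$ with $(P,H)$.
\end{lemma}

\begin{proof}
Every term in the time derivative contains a factor $(e^{-ikx}v,f_{j,t})$. By non-stationary phase this factor is $O(t^{-\infty})$ unless $x/t$ is near $\nabla\omega(\supp f_j)$, and there $e^{-itH}\Psi_\theta$ is $O(t^{-\infty})$. So the limit exists. These data are total, because $\{\nabla e(q)=\nabla\omega(k)\}$ is a closed null set. By (\ref{stab}),
\[
a(k)\psi_q=-gv(k)\big(H_{q-k}+\omega(k)-e(q)\big)^{-1}\psi_q
\]
is a Schwartz function of $k$. As $f_t$ tends to zero uniformly in position space, $a(f_t)e^{-itH}\Psi_\theta\to0$, and by interpolation this holds with any power of $N$ inserted. Isometry now follows from the commutation relations. The intertwining is immediate.
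\end{proof}

\noindent\textit{Proof of Theorem \ref{T2}.} Suppose that completeness fails. Then, for some $\kappa''<\kappa'<\kappa$, there is a unit vector $\Psi\perp\Ran\Omega^+$ of energy at most $\kappa''$. Let $\mu$ be a measure given by Lemma \ref{Lout}. We reach a contradiction in four steps.

\smallskip\noindent I. \emph{Choice of cutoffs.} Divide $\cO$ into the sets $\cO_{n,l}$ of configurations with $l$ distant bosons and $n$ others. There are $n,l$ and $z^0\in\cO_{n,l}$, $E(z^0)\le\kappa''$, such that every neighbourhood of $z^0$ meets $\cO_{n,l}$ in a set of positive measure. Let $(\xi_j^0,k_j^0)$, $j\le l$, be its distant bosons, and let $(p^0,E^0)$ be the momentum and energy of the rest. Choose real smooth cutoffs with small supports as follows.
\begin{itemize}
\item $\chi=1$ near $\xi^0$ and $\chi_j=1$ near $\xi_j^0$, with $\supp\chi\cap\supp\chi_j=\emptyset$.
\item $\varrho_j=1$ near $k_j^0$, and $\chi_j=1$ near $\nabla\omega(\supp\varrho_j)$.
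\item $\vartheta\in C_0^\infty((n-\frac12,n+\frac12))$ equals $1$ near $n$.
\item $\gamma(p,E)=1$ near $(p^0,E^0)$, and every $n$-boson configuration with momentum and energy in $\supp\gamma$ has $\nabla e(q)$ in the interior of $\{\chi=1\}$.
\end{itemize}
The last requirement can be met because, among $n$-boson configurations, $E-\xi^0\cdot p$ is minimal exactly when all velocities equal $\xi^0$. Put
\[
R=\gamma(p,E)\vartheta(\Phi)\chi(\xi),\qquad w=\prod_{j\le l}\chi_j(\xi_j)\varrho_j(k_j),\qquad\mathcal J_t=R(\sigma)(\Op w)a^l .
\]
Since $\Phi$ is an integer on $\cO$, the derivatives $\partial_aR$ with respect to variables other than $p,E$ vanish near $\sigma(\cO)$. If the supports are small enough, a configuration in $\supp R$ together with $l$ bosons in $\supp w$ has $\Phi<L$ and $E<\kappa'$.

\smallskip\noindent II. \emph{An estimate.} On $\cH\otimes L^2(\R^{dl})$ let $H^{ex}=H+\sum\omega(k_j)$, and enlarge $\sigma$ to a list $\sigma^{ex}$ by the variables $y_j/t$, $k_j$. Let $F^+$ be obtained from $F$ by adding to its arguments the contributions $(\omega(k_j),k_j,b(\xi,\xi_j,k_j),0)$ of the $l$ bosons. If $\Lambda\in C_0^\infty$ is supported where all $\xi_j\ne\xi$, then
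\begin{equation}\label{pull}
\Lambda(\sigma^{ex})a^lF(\sigma)=(\Lambda F^+)(\sigma^{ex})a^l+O(t^{-1}).
\end{equation}
Indeed, $a^l$ intertwines $P$, $S_b$ and $x/t$ exactly with the corresponding sums. The difference $a^lH-H^{ex}a^l$ consists of terms containing $e^{-ik_jx}v(k_j)$, and these are suppressed by the support condition.

Suppose moreover that $\supp\Lambda$ is close to $\supp(R\otimes w)$ and avoids the set where $\sigma\in\sigma(\cO)$ and all $\xi_j=\nabla\omega(k_j)$. By Lemma \ref{Lsep} there is $F\in C_0^\infty(\cU\setminus\sigma(\cO))$ such that $\Lambda(1-F^+)$ vanishes near $\sigma(Z)\times\R^{2dl}$. By (\ref{pull}), Corollary \ref{Cvan} and Proposition \ref{Pprop},
\begin{equation}\label{right}
\int_1^\infty\|\Lambda(\sigma^{ex})a^l\Psi_t\|^2\frac{dt}t\le C+C\int_1^\infty\|F(\sigma)\Psi_t\|^2\frac{dt}t<\infty .
\end{equation}

\smallskip\noindent III. \emph{The limit $\Xi=\lim e^{itH^{ex}}\mathcal J_t\Psi_t$ exists.} Write $\bD\mathcal J=\partial_t\mathcal J+iH^{ex}\mathcal J-i\mathcal JH$. The terms coming from $a^lH-H^{ex}a^l$ are $O(t^{-\infty})$, as $\chi$ and $\chi_j$ have disjoint supports. Lemma \ref{Lcalc} and (\ref{total}) give
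\begin{align*}
\bD\big(\mathcal J_t-t^{-1}C_t(\Op w)a^l\big)&=t^{-1}{\sum_a}'(\partial_aR)(\sigma)B_aR'(\sigma)(\Op w)a^l\\
&\quad+t^{-1}(\Op\cX w)R(\sigma)(\Op w')a^l+O(t^{-2}).
\end{align*}
Here $C_t=O(1)$ is localized near $\supp\chi$ up to $O(t^{-1})$. The cutoff $R'$ equals $1$ on the supports of the $\partial_aR$ and vanishes near $\sigma(\cO)$. The cutoff $w'$ equals $1$ on $\supp\cX w$ and is supported where some $\xi_j\ne\nabla\omega(k_j)$.

Take the matrix element between $\Theta_t=e^{-itH^{ex}}\Theta$, $\Theta\in\cH'\otimes L^2$, and $\Psi_t$. On the right, (\ref{right}) applies to $\Lambda=R'\otimes w$ and $\Lambda=R\otimes w'$. On the left,
\[
\int_1^\infty\Big(\|(\partial_aR)(\sigma)^*\Theta_t\|^2+\|(\Op\cX w)\Theta_t\|^2\Big)\frac{dt}t\le C\|\Theta\|^2 .
\]
For the first term this is Proposition \ref{Pprop}. For the second it follows from $e^{it\omega}(y/t-\nabla\omega)e^{-it\omega}=y/t$, since $\int\mathbf 1(\delta\le|y|/t\le\delta^{-1})\,dt/t$ is bounded in $y$. As $B_a$ is bounded on $\cH'$, the Schwarz inequality gives the Cauchy criterion, uniformly in $\|\Theta\|\le1$.

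\smallskip\noindent IV. \emph{The contradiction.} Let $\tau_n$ be the threshold set of momenta and energies of a polaron and $n$ bosons with a common velocity. The momentum is a strictly monotone function of that velocity, so $\tau_n$ contains at most one energy for each $p$. Let smooth functions $0\le\gamma_\delta\le1$ equal $1$ on $\tau_n\cap\supp\gamma$ and tend pointwise to the indicator of this set. By (\ref{lim2}), $\|\gamma_\delta(P,H)\Xi\|^2$ is at least the measure of a fixed neighbourhood of $z^0$ in $\cO_{n,l}$. Therefore
\begin{equation}\label{nonzero}
\mathbf 1_{\tau_n}(P,H)\,\Xi\ne0 .
\end{equation}
In each fibre $\mathbf 1_{\tau_n}(P,H)$ is an eigenprojection. For $n\ge1$ it vanishes below $\kappa$, by regularity and (\ref{stab}). Hence $n=0$.

For $n=0$, (\ref{nonzero}) says that $\Xi$ is not orthogonal to some $\Psi_\theta\otimes f_1\otimes\dots\otimes f_l$, with $\theta\in C_0^\infty(\{e<\kappa'\})$ and $f_j\in C_0^\infty$. By Lemma \ref{Lout} and (\ref{stab}), a limit measure of $\Psi_\theta$ is carried by outgoing configurations without bosons, and on these $R=\gamma$. Thus, with $\theta'(p)=\gamma(p,e(p))\theta(p)$,
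\[
R(\sigma)^*e^{-itH}\Psi_\theta-e^{-itH}\Psi_{\theta'}\to0
\]
along a sequence of times. On freely evolving bosons $\Op w$ acts asymptotically as $\prod\varrho_j$. It follows that
\[
(\Psi_\theta\otimes f_1\otimes\dots\otimes f_l,\Xi)=\Big(\Omega^+\big(\theta'\otimes a^*(\varrho_1f_1)\cdots a^*(\varrho_lf_l)\vac\big),\Psi\Big)=0 .
\]
This contradiction proves completeness. The statement on the fibres follows because $\Omega^+$ intertwines the momenta. The functions $e_{n,p}$ are strictly convex below $\kappa$, so they give absolutely continuous spectrum. \hfill$\square$

\section{The ground state of $H_p$ and the quadratic approximation}

It remains to prove assertion 1) of Theorem \ref{T1}. We may take $g\ge0$. It suffices to consider a sequence of parameters with $M\ge M_0$ and $M+g^2\to\infty$, and to prove regularity far out in some subsequence. All constants below are uniform along the sequence.

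For real $f$ put $\mathfrak q(f)=\varphi(\omega^{-1/2}f)/\sqrt2$ and $\mathfrak p(f)=\varphi(i\omega^{1/2}f)/\sqrt2$. Define orthonormal functions $u_1,\dots,u_d$ by $\sqrt2\,k_a\omega^{-1/2}v=c_vu_a$, $c_v>0$, and let $\Pi$ be the projection on their span. Put
\[
\alpha_a=\mathfrak q(u_a),\quad\beta_a=\mathfrak p(u_a),\quad\eta=M^{-1/2},\quad\lambda=c_vg\eta,\quad M_*=M\big(1+\lambda^2(u_1,\omega^{-2}u_1)\big).
\]
Then $M_*=M+2g^2\int k_1^2v^2\omega^{-3}dk\to\infty$; this is the semiclassical effective mass, cf. \cite{MS}. The shift $a\to a-gv/\omega$ transforms $H_p$, up to a constant which we drop, into
\begin{equation}
H_p=\tfrac12V_p^2+H_f,\qquad V_p=\eta(p-P_f)+\lambda\alpha .
\end{equation}
We may assume that $\lambda\to\lambda_*\in[0,\infty]$. A quantity is called \emph{small} if it tends to zero in the case $\lambda_*<\infty$, and if it is $O(\lambda^{-\delta})$ for some $\delta>0$ in the case $\lambda_*=\infty$. For instance, $M_*^{-1/2}$ is small. With $L_0=\cE+m+4$, define a projection $\Pi'$ and a one-boson operator $h\ge m$ by
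\begin{equation}\label{h}
\begin{array}{lll}
\Pi'=1,&h^2=\omega^2+\lambda_*^2\Pi&\text{if }\lambda_*<\infty,\\[2pt]
\Pi'=1-\Pi,\quad&h^2=\Pi'\omega^2\Pi'+L_0^2\Pi\quad&\text{if }\lambda_*=\infty .
\end{array}
\end{equation}
Call an operator \emph{smoothing} if its kernel is a Schwartz function. The operator $h^2-\omega^2$ is smoothing and of finite rank. By the resolvent formula for fractional powers, $h^s-\omega^s$ is smoothing for $|s|\le1$. By Shale's theorem \cite{Sh}, the replacement of $\omega$ by $h$ in the definition of $\mathfrak q,\mathfrak p$ is therefore implemented by a unitary Bogoliubov transformation.

\begin{proposition}\label{Pquad}
(i) The set $\{e\le E_0+\cE\}$ lies in a ball of radius $C\sqrt{M_*}$. On every such ball $e(p)$ is eventually a simple eigenvalue with a gap larger than $m/2$. The functions $p\mapsto e(\sqrt{M_*}\,p)-E_0$ converge to $p^2/2$ with all derivatives, locally uniformly.

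(ii) For $|p|\le C\sqrt{M_*}$ there is a unitary $U$ such that
\begin{equation}\label{approx}
\big\|f(H_{p-q}-E_0)-Uf\big(p^2/2M_*+\dG(h)\big)U^*\big\|\quad\text{is small},
\end{equation}
uniformly for bounded $q$ and for $f$ in bounded subsets of $C_0^\infty((-\infty,L_0))$. Moreover, $U^*[a(k),U]$ is a polynomial of bounded degree in field operators, whose test functions and dependence on $k$ are of Schwartz class, with bounds $O((1+\lambda)^r)$ for a fixed $r$.
\end{proposition}

\begin{proof}
Let first $\lambda_*=\infty$, and put $\varepsilon=\lambda^{-1/2}$.

\smallskip\noindent I. \emph{An exact decomposition.} After the Bogoliubov transformation, $\cF=L^2(\R^d)\otimes\cF'$. Here $\alpha,\beta$ act in the first factor and $\cF'$ is the Fock space over $\Ran\Pi'$. Let $h'=h\Pi'$ and $\cN'=1+\dG(h')$. Up to constants,
\begin{gather*}
H_f=\tfrac12\beta^2+\dG(h')+\alpha\cdot\mathfrak q(\Pi'\omega^2u)+\tfrac12(u_1,\omega^2u_1)\alpha^2,\\
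P_f=X\alpha+Y\beta+P',\qquad X_{ab}=\mathfrak q(k_a\omega u_b),\quad Y_{ab}=\mathfrak p(k_a\omega^{-1}u_b).
\end{gather*}
By parity, $P_f$ has no term quadratic in $\alpha,\beta$, and $X,Y,P'$ act in $\cF'$. They are bounded relative to $\cN'$, and the matrices $X,Y$ are symmetric.

Put $V=V_{p-q}$ and $A_a=(V_a+i\beta_a)/\sqrt2$. The $V_a$ commute, and $[V_a,\beta_b]=i(\lambda\delta_{ab}-\eta X_{ab})$. Hence the $A_a$ commute with each other, and
\begin{equation}\label{square}
H_{p-q}=\sum_aA_a^*A_a+K+c_*,\qquad K=H_f-\tfrac12\beta^2-\tfrac\eta2\operatorname{tr}X+\text{const},
\end{equation}
with $c_*$ independent of $p,q$. Since $\omega^2$ is positive definite, we can fix the constant so that $K\ge c(\cN'+\alpha^2)$ uniformly. Let $\mathfrak h$ be the form of $\sum A_a^*A_a+K$.

\smallskip\noindent II. \emph{A priori bounds.} Put $Q=\eta p/\lambda$ and substitute unitarily $\alpha=-Q+\varepsilon\hat\alpha$, $\beta=\hat\beta/\varepsilon$, where $\hat\alpha+i\hat\beta=\sqrt2\,a(u)$. Then
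\begin{equation}\label{V}
\varepsilon V=\hat\alpha-\eta Y\hat\beta-\varepsilon\eta(q+X\alpha+P').
\end{equation}
Let $\mathfrak h[\phi]\le1$. Then $\alpha\phi$ and $\cN'^{1/2}\phi$ are bounded. So are $\varepsilon V\phi$ and $\hat\beta\phi$, because
\[
\varepsilon^2V^2+\hat\beta^2=2\varepsilon^2\sum A_a^*A_a+d-\varepsilon^2\eta\operatorname{tr}X .
\]
By (\ref{V}), $\cN'^{-1}\hat\alpha\phi$ is bounded. None of these bounds depends on $p$. They give $|Q|\,\|\cN'^{-1}\phi\|\le C$, while $\|\cN'^{-1}\phi\|\ge c\|\phi\|^3$ by H\"older's inequality. So $Q$ is bounded wherever $e(p)-c_*$ is. From now on $Q$ is bounded.

Put $\cN=\cN'+\hat\alpha^2+\hat\beta^2$. As $|\hat\alpha|^{2/3}\le\hat\alpha^2\cN'^{-2}+\cN'$, we have $\|\cN^{1/6}\phi\|\le C$. Now conjugate all operators by $S=\exp(-\frac{i\eta}2\hat\beta\cdot Y\hat\beta)$, which removes the term $\eta Y\hat\beta$ from (\ref{V}). Both $S$ and $S^*$ map some $D(\cN^s)$ into $D(\cN)$. By interpolation, in the new representation,
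\begin{equation}\label{tight}
\|\cN^\delta\phi\|\le C\qquad\text{if }\mathfrak h[\phi]\le1 .
\end{equation}
Here and below $\delta>0$ and $s$ are fixed exponents which may change from line to line. In this representation
\[
A_a=\varepsilon^{-1}a(u_a)+r_a+O(\varepsilon),\qquad K=K_0+O(\varepsilon),
\]
where $r_a,K_0$ do not depend on $\varepsilon$, and all terms are bounded relative to $\cN^s$. Consequently $\|\cN^{-s}a(u_a)\phi\|\le C\varepsilon$. If $\Pi_0$ projects on the common kernel of the $a(u_a)$, then (\ref{tight}) gives
\begin{equation}\label{osc}
\|(1-\Pi_0)\phi\|\le C\varepsilon^\delta .
\end{equation}

\smallskip\noindent III. \emph{The resolvent.} Let $\phi_0\in\Ran\Pi_0\cap\bigcap_sD(\cN^s)$. The relations $[A_a,A_b]=0$ hold identically in $\varepsilon$. At order $\varepsilon^{-1}$ they give $a(u_a)r_b\phi_0=a(u_b)r_a\phi_0$. Therefore
\[
\phi_1=-\sum_ba^*(u_b)\big(\dG(\Pi)+1\big)^{-1}r_b\phi_0
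\]
satisfies $a(u_a)\phi_1=-r_a\phi_0$, and $\|A_a(\phi_0+\varepsilon\phi_1)\|\le C\varepsilon\|\cN^s\phi_0\|$. With $\bar K=\Pi_0K_0\Pi_0$ and (\ref{osc}) we obtain
\begin{equation}\label{quasi}
\big|\mathfrak h[\phi,\phi_0+\varepsilon\phi_1]-(\phi,\bar K\phi_0)\big|\le C\varepsilon^\delta\|\cN^s\phi_0\|\qquad\text{if }\mathfrak h[\phi]\le1 .
\end{equation}
The conjugation by $S$ shifts $\mathfrak q$ by an even function of $k$. Thus
\[
\bar K=\dG(h')-Q\cdot\mathfrak q(\Pi'\omega^2u)+\tfrac12(u_1,\omega^2u_1)Q^2+\mathfrak q(w_0)+\text{const},
\]
where the even Schwartz function $w_0$ and the constant do not depend on $Q$. Complete the square, using parity and the Schur complement formula. We find that a Weyl operator transforms $\bar K$ into
\[
\dG(h')+\frac{Q^2}{2(u_1,\omega^{-2}u_1)}+\text{const}.
\]
The middle term equals $p^2/2M_*$ up to a small error.

For unit vectors $f,f'$ insert $\phi=(H_{p-q}-c_*)^{-1}f$ and $\phi_0=\mathbf 1(\bar K\le\Lambda)\bar K^{-1}\Pi_0f'$ in (\ref{quasi}). By (\ref{tight}) and (\ref{osc}),
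\[
\|(H_{p-q}-c_*)^{-1}-\bar K^{-1}\Pi_0\|\le C(\varepsilon^\delta\Lambda^s+\Lambda^{-\delta}).
\]
This is small for a suitable power $\Lambda$ of $\varepsilon^{-1}$. It identifies $E_0$ up to a small error. Since the modes $u_a$ have energy $L_0$ in $\dG(h)$, it also gives (\ref{approx}), with $U$ the product of the unitaries used above. Each of them changes $a(k)$ by a polynomial of the stated kind.

\smallskip\noindent IV. \emph{The eigenvalue.} Simplicity and the gap follow from (\ref{approx}). Before the conjugation by $S$, the parameter $Q$ enters $A$ only through $\eta XQ/\sqrt2$, and it enters $K$ only through $\alpha$. So $\mathfrak h$ is a quadratic polynomial in $Q$ whose coefficients are uniformly bounded relative to $\mathfrak h$. By analytic perturbation theory, $e-E_0$ is analytic and bounded in a fixed complex neighbourhood of any bounded set of real $Q$. Hence its derivatives converge as well.

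\smallskip
If $\lambda_*<\infty$, then $\eta\to0$ and the argument simplifies. On vectors of bounded energy, $H_f^{1/2}$ and $V$ are bounded. As in step II, this bounds $\eta p$, and it replaces (\ref{tight}). We compare $H_{p-q}$ with $\bar K=\frac12(\eta p+\lambda_*\alpha)^2+H_f$. The difference is $o(1)$ relative to $(1+H_f)^2$, so (\ref{quasi}) holds with $\Pi_0=1$, $\phi_1=0$ and $o(1)$ in place of $\varepsilon^\delta$. The Bogoliubov transformation and a Weyl operator take $\bar K$ to $\dG(h)+p^2/2M_*+o(1)$ plus a constant. The rest is unchanged, with $\eta p$ in place of $Q$.
\end{proof}

By (i), all the conditions for regularity of $E_0+\cE$ hold, except possibly the absence of further eigenvalues.

\section{Elimination of the virtual bosons}

Suppose that $H_p\Psi=E\Psi$ with $\Psi\ne0$ and $E<E_0+\cE$. Extend $e$ from a large ball of radius $C\sqrt{M_*}$ to a function $\tilde e\ge E_0$ all of whose derivatives are $O(M_*^{-1/2})$. Put
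\[
H_p^1=\tilde e(p-P_f)+\dG(h).
\]
An operator is called \emph{negligible} if, on each subspace $\{N\le n\}$, it has the form $\iint a^*(k)R(k,k')a(k')\,dk\,dk'$, where $R$ takes values in the bounded operators and tends to zero in every Schwartz seminorm.

\begin{proposition}\label{Pred}
There are a fixed $n_1$, a self-adjoint negligible operator $W$ in $\{N\le n_1\}$, and a vector $\phi\ne0$ in this subspace such that
\begin{equation}\label{red}
(H_p^1-E)\phi=W\phi .
\end{equation}
Moreover, $[W,\dG(b)]$ is negligible if $b$ is $\re(y\cdot k)$, a component of $y$, or a fixed smoothing operator.
\end{proposition}

\begin{proof}
I. \emph{An algebra.} We let operators depend on the momentum and energy $s=(q,r)$ of spectator bosons, where $r\ge0$ and $|q|\le r+1$. Put
\[
H(s)=H_{p-q}+r-E,\qquad H^1(s)=H^1_{p-q}+r-E .
\]
Both are at least $r-\cE$. With $\hat k=(k,\omega(k))$ define
\[
\partial_kT(s)=a(k)T(s)-T(s+\hat k)a(k),\qquad\bar\partial_kT=(\partial_kT^*)^* .
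\]
Let $\mathcal A$ consist of the families $T(s)$ with the following property. Every $n$-fold product of the operations $\partial,\bar\partial$, applied to $T$, gives a bounded operator which is of Schwartz class in the $n$ momenta and $C_b^\infty$ in $s$. Each of its seminorms is $O((1+\lambda)^{r_n})$, where $r_0=0$ and \emph{the exponent $r_n$ does not depend on the seminorm}.

We have the Leibniz rule $\partial_k(TT')=(\partial_kT)T'+T(\cdot+\hat k)\partial_kT'$. It shows that $\mathcal A$ is a $*$-algebra, and that $(1-T)^{-1}\in\mathcal A$ if $T\in\mathcal A$ and $\|T\|\le\frac12$.

Let $f$ be smooth and supported in $(-\infty,3)$. Then $f(H(s))\in\mathcal A$. Indeed, the inequalities $H_{p'}\ge E_0$, with $p'$ shifted by $\pm\eta^{-1}$ along a coordinate axis, imply
\[
\pm V_{p',a}\le H_{p'}-E_0+\tfrac12 .
\]
So all $s$-derivatives of the resolvent are bounded uniformly in $\lambda$. Further,
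\[
\partial_kH(s)=\lambda\,(8\omega(k))^{-1/2}\,u(k)\cdot(V_{p-q}+V_{p-q-k}),
\]
and $\frac12V_{p'}^2\le H_{p'}$, $0\le E_0\le C\lambda^2$. Thus each $\partial$ or $\bar\partial$ costs a fixed power of $1+\lambda$. The Helffer--Sj\"ostrand formula gives the claim.

In the same way $f(H^1(s))\in\mathcal A$, because $\partial_kH^1=\int(h-\omega)(k,k')a(k')\,dk'$. This family and its derivatives have ranges with bounded particle number. By Proposition \ref{Pquad}(ii), $Uf(H^1(s))\in\mathcal A$ as well. Finally $|\tilde e(p-q-P_f)-e(p)|\le CM_*^{-1/2}|q+P_f|$, so (\ref{approx}) shows that
\begin{equation}\label{close}
\sup_s\|f(H(s))-Uf(H^1(s))U^*\|\quad\text{is small}.
\end{equation}

\smallskip\noindent II. \emph{The reduction.} Choose finitely many real $\chi_j\in C_0^\infty((-\infty,3))$, with supports of length less than $m/2$, such that $\sum\chi_j^2=1$ on $[-\cE,2]$. Choose a real smooth $f$, supported in $(-\infty,2)$, with $f(x)^2=1-x$ for $x\le\frac12$ and $f(x)^2<1$ for $x>0$.

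Choose the phase of $\psi=\psi_{p-q}$ so that $c(q)=(\psi,U\vac)>0$. For $|q|\le\cE+5$ the function $c$ has uniformly bounded derivatives and $c-1$ is small. Extend it to $\R^d$ with these properties. Then $c(q+P_f)^{-1}$ belongs to $\mathcal A$, and so does
\[
J(s)=\sum_j\chi_j(H(s))\,U\,\chi_j(H^1(s))\,c(q+P_f)^{-1}f(H^1(s)).
\]
This family vanishes for $r\ge\cE+3$. For smaller $r$, the operators $H(s)$ and $H^1(s)$ have the same lowest eigenvalue $x=e(p-q)+r-E$, with eigenvectors $\psi$ and $\vac$ and gaps larger than $m/2$. Hence
\begin{equation}\label{exact}
J\vac=f(x)\psi,\qquad J^*\psi=f(x)\vac .
\end{equation}
By (\ref{close}), $J-Uf(H^1)$ is small. So are the self-adjoint families
\[
T=f(H)^2-JJ^*,\qquad W_0=J^*(1-T)^{-1}J-f(H^1)^2,
\]
which belong to $\mathcal A$. By (\ref{exact}), $T\psi=0$ and $W_0\vac=0$ exactly, for all $s$.

At $s=0$ we have $f(H)^2\Psi=\Psi$, that is, $(1-T)\Psi=JJ^*\Psi$. Thus $\phi_0=J^*\Psi$ is nonzero and satisfies $(1-f(H^1)^2)\phi_0=W_0\phi_0$. Let $\rho(x)=\big(x/(1-f(x)^2)\big)^{1/2}$, a smooth positive function. Put
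\[
W(s)=\rho(H^1)W_0\rho(H^1),\qquad\phi=\rho(H^1(0))^{-1}\phi_0 .
\]
Then (\ref{red}) holds with $W=W(0)$. Because $W_0$ has a factor $f(H^1)$ on each side, $W(s)$ belongs to $\mathcal A$, is small, and acts in a fixed subspace $\{N\le n_1\}$. This subspace contains $\phi$.

\smallskip\noindent III. \emph{The kernels.} On $\{N\le n_1\}$, normal ordering gives
\begin{equation}\label{wick}
W(s)=\sum_{j,l\le n_1}\frac1{j!\,l!}\int a^*(\mathbf k)\,w_{jl}\big(s+(P_f,H_f);\mathbf k,\mathbf k'\big)\,a(\mathbf k')\,d\mathbf k\,d\mathbf k' .
\end{equation}
Here $\mathbf k$ and $\mathbf k'$ consist of $j$ and $l$ momenta, and $w_{jl}=\langle0|\partial_{\mathbf k}\bar\partial_{\mathbf k'}W\vac$. As $W(s)\vac=0$ and $W=W^*$, only terms with $j,l\ge1$ occur.

The block of $W(s)$ from $l$ to $j$ bosons is a multiple of the integral operator with kernel $w_{jl}(s)$, plus terms built from $w_{j-i,l-i}$, $i\ge1$. By induction all these integral operators have small norm, uniformly in $s$. On the other hand, all seminorms of $w_{jl}$ are $O((1+\lambda)^{r_{j+l}})$. By interpolation, for every $\theta\in(0,1)$ each seminorm is bounded by
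\[
C_\theta\,(\text{small})^{1-\theta}(1+\lambda)^{\theta r_{j+l}} .
\]
By the definition of smallness this tends to zero if $\theta$ is small enough. So $W$ is negligible.

In $[W,\dG(b)]$, the operator $b$ either acts on one variable of a kernel, which is continuous in Schwartz space, or $\dG(b)$ is commuted with a smooth compactly supported function of $(P_f,H_f)$. For the stated $b$ the latter commutator is bounded on $\{N\le n_1\}$ by seminorms of that function. This proves the last assertion.
\end{proof}

\section{Study of the reduced equation (\ref{red})}

\subsection{The one-boson operator (a digression)}

Put $\mathsf t(k)=k^2/\omega(k)$. Since $d\ge3$, Hardy's inequality gives
\begin{equation}\label{hardy}
\langle y\rangle^{-2}\le C\,\mathsf t(k-k_0)\qquad\text{for all }k_0\in\R^d .
\end{equation}

\begin{lemma}\label{Lone}
There are $c>0$ and a self-adjoint smoothing operator $b'$ such that $b=\re(y\cdot k)+b'$ satisfies $i[h,b]+(1-\Pi')\ge c\,\mathsf t(k)$.
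\end{lemma}

\begin{proof}
We work first in $\Ran\Pi'$, where $h^2-m^2\ge\Pi'k^2\Pi'$. There $h$ has no eigenvalues. Indeed, $(h^2-m^2)f=xf$ with $f\ne0$ implies $x>0$ and $(k^2-x)f=\sum c_au_a$. As $v$ does not vanish on the sphere $k^2=x$, square integrability forces $c_a=0$, and so $f=0$.

Let $\mathsf t_h=h-m^2h^{-1}$, which differs from $\mathsf t(k)$ by a smoothing operator. On $\Ran\Pi'$ we have $\langle y\rangle^{-2}\le C\mathsf t_h$ as forms. For $h\le2m$ this follows from Hardy's inequality, and for $h>2m$ it is trivial. With $b_0=\Pi'\re(y\cdot k)\Pi'$,
\[
i[h,b_0]=\mathsf t_h+r,
\]
where $r$ is smoothing. Since $\langle y\rangle r\langle y\rangle$ is compact, $r=\mathsf t_h^{1/2}r'\mathsf t_h^{1/2}$ with $r'$ compact. By Wiener's theorem the average of $e^{ish}r'e^{-ish}$ over $[0,T]$ has norm less than $\frac12$ for some $T$. Put
\[
b=b_0+\int_0^T(1-s/T)\,e^{ish}re^{-ish}ds .
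\]
Then $i[h,b]=\mathsf t_h+T^{-1}\int_0^Te^{ish}re^{-ish}ds\ge\frac12\mathsf t_h$. Extend $b$ by zero to the whole space. The operator $b-\re(y\cdot k)$ is smoothing, because $e^{ish}$ preserves Schwartz space. Finally, on the whole space, $\mathsf t(k)\le\mathsf t_h+C\langle y\rangle^{-2}\le C'(\Pi'\mathsf t_h+1-\Pi')$.
\end{proof}

\subsection{Absence of excited eigenvalues}

Let $n$ be an integer nearest to $(E-e(p))/m$. By the contraction principle there is $k_0=O(M_*^{-1/2})$ with
\[
\xi:=\nabla\omega(k_0)=\nabla\tilde e(p-nk_0).
\]
For the vector $\phi$ of Proposition \ref{Pred} put
\[
\mathcal K=\big(\phi,\dG(\mathsf t(k-k_0))\phi\big).
\]
If $R(k)$ is an operator valued Schwartz function, Fourier transformation and (\ref{hardy}) give $\|\int R(k)a(k)\phi\,dk\|^2\le C_R\mathcal K$, where $C_R$ is controlled by seminorms of $R$. Hence negligible operators have expectation $o(\mathcal K)$ in $\phi$, and $\|W\phi\|^2=o(\mathcal K)$.

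We need two consequences of (\ref{red}). The first is
\begin{equation}\label{c1}
(\phi,\dG(1-\Pi')\phi)=o(\mathcal K).
\end{equation}
Only $\lambda_*=\infty$ has to be considered. In that case
\[
(H_p^1-E+L_0)\,a(u_a)\phi=a(u_a)W\phi-[a(u_a),\tilde e(p-P_f)]\phi .
\]
The operator on the left is at least $1$, and the right side has squared norm $o(\mathcal K)$. The second consequence is
\begin{equation}\label{c2}
\|\mathbf 1(N\ne n)\phi\|^2\le C\mathcal K .
\end{equation}
Where $\dG(\mathsf t(k-k_0))$ exceeds a fixed small constant, this is obvious. On the rest of $\{n\ne N\le n_1\}$, the multiplication operator $\tilde e(p-P_f)+H_f-E$ has modulus at least $m/4$. Applied to $\phi$ it gives $W\phi-\dG(h-\omega)\phi$, whose squared norm is $O(\mathcal K)$.

Now let $A=\dG(b-k_0\cdot y)$, with $b$ from Lemma \ref{Lone}. On $\{N\le n_1\}$ its group preserves $D(H_f)$, and its commutator with $H_p^1-W$ is bounded relative to $H_f$. The virial theorem \cite{Mou} for (\ref{red}) reads, with expectations in $\phi$,
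\begin{align}\label{vir}
0={}&\big\langle\dG\big(i[h,b-k_0\cdot y]-\xi\cdot(k-k_0)\big)\big\rangle+\big\langle(\xi-\nabla\tilde e(p-P_f))\cdot\dG(k-k_0)\big\rangle\nonumber\\
&+\big\langle i[\tilde e(p-P_f),\dG(b')]\big\rangle-\big\langle i[W,A]\big\rangle .
\end{align}
The last two operators are negligible. In the second term,
\[
|\xi-\nabla\tilde e(p-P_f)|\le CM_*^{-1/2}\min(1,|P_f-nk_0|).
\]
So this term is bounded by $CM_*^{-1/2}(\mathcal K+\|\mathbf 1(N\ne n)\phi\|^2)$, which is $o(\mathcal K)$ by (\ref{c2}).

For the first term write $i[h,b]=\mathsf t(k)+r_1$, with $r_1$ smoothing. The one-boson operator in (\ref{vir}) is
\[
(\nabla\omega(k)-\nabla\omega(k_0))\cdot(k-k_0)+r_1+O(|k_0|),
\]
where the remainder is smoothing. The scalar product equals $(1+O(|k_0|))\,\mathsf t(k-k_0)$, uniformly in $k$. Translate the inequality of Lemma \ref{Lone} by $k_0$ in momentum space. This changes $r_1$ and $1-\Pi'$ by smoothing operators of order $|k_0|$. By (\ref{hardy}) and (\ref{c1}), the first term of (\ref{vir}) is therefore at least $(c-o(1))\mathcal K$.

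Altogether $(c-o(1))\mathcal K\le0$, uniformly in $p$ and $E$. So $\mathcal K=0$ far out in the sequence, and $\phi$ is a multiple of the vacuum. Then (\ref{red}) gives $E=e(p)$. Thus $E_0+\cE$ is regular, and Theorem \ref{T1} follows from Theorem \ref{T2}. \hfill$\square$

\section{Concluding remarks}

We have shown that below any prescribed energy a heavy or strongly coupled particle has the spectrum and the scattering states of one polaron and any number of free bosons. In particular the scattering operator $(\Omega^+)^*\Omega^-$ is unitary there. Two questions are not answered.

1. The constant $\mu_0$ depends on $\cE$. For given $\cE$ and $M_0$, a bounded set of parameters $(M,g)$ is thus left out, and the energies at which the polaron dissolves into the continuum are not reached. Theorem \ref{T2} applies to these parameters as long as the energy is regular. With a second polaron branch the function $\Phi$ would jump in collisions which change the branch, and a different argument would be needed.

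2. Theorem \ref{T2} holds in every dimension, but our proof of regularity uses (\ref{hardy}). For $d=1,2$ one would have to control the sign of the interaction between the polaron and a boson at threshold.

\end{document}
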